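\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Polarized Toric Degenerations and Batyrev-Borisov Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
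\maketitle

\section*{Introduction.}

In \cite{G}, Gross showed how the mirror pairs of Batyrev and Borisov
\cite{BB} fit into the program of \cite{GS}, where a mirror pair consists of
two polarized toric degenerations whose dual intersection complexes are
exchanged by the discrete Legendre transform. His theorem has a hypothesis:
the polarization must extend from the generic fibre to the degeneration. He
verified this after adding a large, unspecified multiple of the anticanonical
class, and conjectured that a multiple of every polarization extends. Here we
give an explicit range of polarizations which extend, with the best possible
constant, and we disprove the conjecture. We then show that for some
polarizations no other choice of toric degeneration can restore the duality.

We describe the setting for hypersurfaces, leaving complete intersections to
\S 1. Let $\Delta\subseteq M_{\RR}$ be a reflexive polytope of dimension $n$,
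let $Y\to\PP_{\Delta}$ be a projective crepant partial toric resolution with
fan $\Sigma'$, and let $H$ be an ample class on $Y$, given by a piecewise
linear function $h$. A similar function $\check h$ on the mirror side, the
\emph{height function}, determines a Calabi-Yau hypersurface $X$ over
$\CC(t)$ by the equation
\begin{equation}
\label{family}
\sum_{m\in\Delta\cap M}c_m t^{\check h(m)}\chi^m=0,
\end{equation}
where the $c_m\in\CC[t]$ are general, and in particular $c_m(0)\ne0$. Gross
constructs toric degenerations of $X$ inside certain toric varieties over the
affine line. Call $H$ \emph{extendable} for $\check h$ if some multiple of
$H$ extends to a relatively ample class on one of these ambient varieties. For
such a multiple, Batyrev-Borisov duality is a discrete Legendre transform by
\cite{G}, Theorem 3.25. The existence result \cite{G}, Theorem 3.26, is that
$m_0H-lK_Y$ extends for some $m_0$ and all large $l$. The conjecture, stated
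just before it, is that every $H$ is extendable.

To measure the distance from $H$ to the anticanonical ray, write
\[
-K_Y\sim_{\QQ}\lambda H+\sum_u b_uD_u,\qquad \lambda>0,\quad b_u\ge0,
\]
where $D_u$ is the toric divisor attached to a ray generator $u$ of $\Sigma'$.
Take the largest of the sums $\sum_{u\in I}b_u$, where $I$ is a linearly
independent set of ray generators of a single cone. If $Y$ is smooth, this is
the largest multiplicity of the divisor $\sum b_uD_u$ at a point. Let
$\delta(H)$ be the infimum of this number over all such expressions.

\begin{theorem}
\label{main1}
\item{(a)} For any nef-partition of $\Delta$, if $\delta(H)<1$ or $n\le2$,
then $H$ is extendable for every height function.
\item{(b)} For every $n\ge3$ there is an example with $\delta(H)=1$ in which
$H$ is not extendable.
\item{(c)} The ample class $\shO(a_1,a_2,a_3)$ on $(\PP^1)^3$ is extendable
for every height function on the anticanonical K3 surfaces if and only if
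$a_1,a_2,a_3$ satisfy the strict triangle inequalities.
\end{theorem}

Thus the conjecture holds exactly when $n\le2$, and the constant in (a) cannot
be improved. These statements come from a necessary and sufficient condition
for extendability, Proposition \ref{criterion}.

One might still hope that a different construction would realize every
polarized Batyrev-Borisov pair by a discrete Legendre transform. Our second
theorem rules this out.

\begin{theorem}
\label{main2}
For every $d\ge3$ there is a reflexive polytope of dimension $d+1$, with MPCP
(maximal projective crepant partial) resolutions on both sides, and a
non-empty open cone of pairs $(h,\check h)$ whose integral points have the
following property. The $d$-fold $X$ is smooth, and no multiple of $H$ extends
to a relatively ample line bundle on any toric degeneration of $X$, even after
base change.
\end{theorem}

No embedding of the toric degeneration is assumed here. By \cite{G}, Theorems
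3.16 and 3.26, these same varieties have projective toric degenerations with
simple dual intersection complex, so the obstruction lies entirely in the
polarization. The examples are Weierstrass fibrations over $(\PP^1)^{d-1}$.
For one sequence of height functions in dimension three we find the exact wall
in the ample cone. On one side of it Gross's construction always works, and on
the other side eventually no toric degeneration does (Corollary \ref{wall}).
For K3 surfaces we treat only Gross's construction, and make no claim about
other toric degenerations.

As far as we know, \cite{G}, Theorem 3.26 has remained the best general
existence result. Goto and Yamamoto \cite{GY}, for example, impose the
extension of $h$ as a hypothesis. Haase and Zharkov \cite{HZ3} construct the
affine manifolds, with dual monodromy, for all $h$ and $\check h$. In
\cite{HZ2} they also assert the existence of smooth Legendre dual potentials
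for all pairs of classes; Remark \ref{robust} suggests that a restriction on
the classes is needed there. The obstruction in \S 2 is the monotonicity of
the gradient of a convex function. Related conditions from optimal transport
were used by Andreasson and Hultgren \cite{AH} to obstruct the real
Monge-Amp\`ere equation for the anticanonical polarization. The valuations in
\S 3 are points of the Kontsevich-Soibelman skeleton, whose relation to
minimal models is developed in \cite{MN,NX}. The phenomenon in Lemma \ref{E8}
belongs to Mandel's study of log Calabi-Yau surfaces \cite{Ma}.

The paper is organized as follows. In \S 1 we recall what is needed from
\cite{G}. In \S 2 we prove Theorem \ref{main1}. In \S 3 we find a local
configuration which cannot occur in a polarized toric degeneration, and in
\S 4 we show that it is unavoidable in the Weierstrass example.

\section{Review}

We work over $\CC$ and follow the notation of \cite{G}. Let $M$ and $N$ be
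dual lattices of rank $n$. Let $\Delta=\Delta_1+\cdots+\Delta_r\subseteq
M_{\RR}$ and $\nabla=\nabla_1+\cdots+\nabla_r\subseteq N_{\RR}$ be dual
nef-partitions, assumed as in \cite{G} to define irreducible complete
intersections. Write $\Sigma,\check\Sigma$ for the normal fans of
$\Delta,\nabla$ and $\varphi,\check\varphi$ for the piecewise linear functions
of the anticanonical divisors. Fix projective crepant subdivisions
$\Sigma',\check\Sigma'$. Their primitive ray generators lie in
$\partial\Delta^*$ and $\partial\nabla^*$ respectively, and
$\nabla^*\subseteq\Delta$. The Newton polytope of a convex piecewise linear
function $h$ on $N_{\RR}$ is
\[
\Delta^h=\{q\in M_{\RR}\mid\langle q,u\rangle\ge-h(u)
\hbox{ for all $u\in N_{\RR}$}\},
\]
and $\nabla^{\check h}$ is defined dually.

A \emph{height function} is an integral piecewise linear function $\check h$,
strictly convex on $\check\Sigma'$, such that
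$\check h'=\check h-\check\varphi$ is convex. Replacing $\check h$ by
$l\check h$ amounts to a base change of order $l$. Put
\[
P=\nabla^{\check h'},\qquad
\tilde\Delta=\{(m,s)\in M_{\RR}\oplus\RR\mid m\in\Delta,\ s\ge\check h'(m)\}.
\]
Let $\tilde\Sigma$ be the normal fan of $\tilde\Delta$, and $\tilde\varphi$
the function on $\tilde\Sigma$ with Newton polyhedron $\tilde\Delta$. By
\cite{G}, Claim 3.6, $\sigma\cap\Delta$ is a lattice polytope for each maximal
cone $\sigma\in\check\Sigma'$. Passing to faces, the same holds for every
cone.

\begin{definition}
Let $h$ be rational and strictly convex on $\Sigma'$. A \emph{good pair} for
$h$ (\cite{G}, Definitions 3.8 and 3.17) is a subdivision $\tilde\Sigma'$ of
$\tilde\Sigma$, together with an integral strictly convex piecewise linear
function $\tilde h$ on it, such that:
\begin{enumerate}
\item $\tilde\Sigma'$ and $\tilde h$ restrict to $\Sigma'$ and $h$ on
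$N_{\RR}\times\{0\}$;
\item each remaining ray of $\tilde\Sigma'$ is generated by some $(w,1)$ with
$w\in P\cap N$;
\item $\tilde h-\tilde\varphi$ is convex.
\end{enumerate}
We call $h$ \emph{extendable} for $\check h$ if some positive multiple of $h$
has a good pair.
\end{definition}

\begin{theorem}[\cite{G}, Theorems 3.10, 3.21 and 3.25]
\label{gross}
A good pair for $h$ with height function $\check h$ determines a good pair for
$\check h$ with height function $h$. These define polarized toric
degenerations of the two Batyrev-Borisov families, and their dual intersection
complexes are related by the discrete Legendre transform.
\end{theorem}

Let $R=\CC[t]_{(t)}$ and $K=\CC(t)$. From the definition of a toric
degeneration $\X\to\Spec R$ in \cite{G}, Definition 1.1, we use only the
following properties.
\begin{enumerate}
\item[(T1)] $\X$ is normal and Gorenstein, and $\X_0$ is reduced. The
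normalization $\nu:\tilde\X_0\to\X_0$ is unramified, $\tilde\X_0$ is a
disjoint union of toric varieties, and the conductor $C$ is their reduced
toric boundary. The images under $\nu$ of the closed toric strata are called
\emph{strata}.
\item[(T2)] There is an open set $\X^{\circ}$, meeting every stratum, on which
$\X$ is \'etale locally a toric variety, with $\X_0$ its toric boundary and
$t$ a monomial up to a unit.
\end{enumerate}
A \emph{polarized toric degeneration of $(X,H)$} will mean a toric
degeneration $\X$ whose generic fibre is obtained from $X$ by adjoining a root
of $t$, together with a relatively ample line bundle $\shL$ extending a
multiple of $H$. It remains one after further base change.

Allowing other discrete valuation rings gives nothing new. After completion,
the ring is $\CC[[t^{1/l}]]$, and a projective model is the closure of $X$ in
the projective space of a lattice of sections. Such a lattice has a basis
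defined over $\CC(t^{1/l})$, so the model descends. Its central fibre and the
complete local rings along that fibre do not change. Hence (T1) persists, and
so does (T2), by Artin approximation.

\section{Extending the polarization}

Fix $\check h$, and let $h$ be rational and strictly convex on $\Sigma'$. For
$q\in\Delta^h$, let $I(q)$ be the set of ray generators $u$ of $\Sigma'$ with
$\langle q,u\rangle=-h(u)$. These generate a cone of $\Sigma'$, so
\[
\Delta_q=\{m\in\Delta\mid\langle m,u\rangle=-1\hbox{ for all $u\in I(q)$}\}
\]
is a non-empty face of $\Delta$. If $q$ is a vertex of $\Delta^h$, then
$\Delta_q$ is a vertex of $\Delta$, which we denote by $\bar q$. Given a
function $c:P\cap N\to\QQ$, let $J(q)$ be the set of $w\in P\cap N$ minimizing
$\langle q,w\rangle+c(w)$.

\begin{proposition}
\label{criterion}
The function $h$ is extendable if and only if there is a function $c$ with the
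following property: for each $q\in\Delta^h$ there is an $m\in\Delta_q$ such
that
\begin{equation}
\label{face}
\langle m,w\rangle+\check h'(m)=0\quad\hbox{for all $w\in J(q)$.}
\end{equation}
\end{proposition}

Proof. Given $c$, consider the polyhedron
\[
Q_c=\{(q,s)\mid q\in\Delta^h,\ \langle q,w\rangle+s\ge-c(w)
\hbox{ for all $w\in P\cap N$}\}.
\]
Its normal cone at the lowest point over $q$ is generated by the $(u,0)$ with
$u\in I(q)$ and the $(w,1)$ with $w\in J(q)$. On $\tilde\Delta$, the minimum
of $(u,0)$ is $-1$ and the minimum of $(w,1)$ is $0$. So this cone lies in the
normal cone of $\tilde\Delta$ at $(m,\check h'(m))$ exactly when
$m\in\Delta_q$ and (\ref{face}) holds. Both normal fans have support
$N_{\RR}\times\RR_{\ge0}$. Thus the stated property says that the normal fan
of $Q_c$ subdivides $\tilde\Sigma$.

Suppose it does. This fan and the function $\tilde h$ with Newton polyhedron
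$Q_c$ satisfy conditions (1) and (2) for a good pair. As $\tilde h$ is
rational and strictly convex, for large and divisible $l$ the function
$l\tilde h$ is integral and $l\tilde h-\tilde\varphi$ is convex. This gives a
good pair for $lh$.

Conversely, given a good pair $(\tilde\Sigma',\tilde h)$ for $lh$, put
$c(w)=\tilde h(w,1)/l$. By conditions (1) and (2), the Newton polyhedron of
$\tilde h/l$ is $Q_c$, whose normal fan is therefore $\tilde\Sigma'$. \qed

\medskip
In particular, extendability is unaffected by a rational translation of
$\Delta^h$, since we can add a linear function to $c$. So it depends only on
the ray spanned by $H$.

\begin{theorem}
\label{existence}
If $\delta(H)<1$ or $n\le2$, then $H$ is extendable.
\end{theorem}

Proof. We take $c=0$, after a suitable normalization of $h$. Let
$q\in\Delta^h$, and let $\sigma$ be the smallest cone of $\check\Sigma'$
containing $q$. For $w\in J(q)$, the function
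$\langle\cdot,w\rangle+\check h'$ is linear and non-negative on $\sigma$ and
vanishes at $q$. Hence it vanishes on $\sigma$. So it is enough to show that
$\sigma$ meets $\Delta_q$.

Suppose $\delta(H)<1$. After scaling $h$ and adding a linear function, we have
$h(u)=1-b_u$, with $b_u\ge0$ and all the sums in the definition of $\delta$
less than $1$. Then $\Delta^h\subseteq\Delta$, so $q$ lies in the lattice
polytope $\sigma\cap\Delta$. Choose a maximal linearly independent subset
$I\subseteq I(q)$. The affine function
\[
m\longmapsto\sum_{u\in I}(\langle m,u\rangle+1)
\]
takes the value $\sum_{u\in I}b_u<1$ at $q$, so it is less than $1$ at some
vertex $m$ of $\sigma\cap\Delta$. There each summand is a non-negative
integer. Thus $\langle m,u\rangle=-1$ for $u\in I$. As $\varphi$ is linear on
the cone generated by $I(q)$, the same holds for all $u\in I(q)$, and
$m\in\Delta_q$.

Suppose instead that $n\le2$. Translate $\Delta^h$ so that $0$ is an interior
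point. For $u\in I(q)$ we have $\langle q,u\rangle<0$, so some primitive
generator of $\sigma$ is negative on $u$. Being a lattice point of $\Delta$,
it takes the value $-1$ there. This suffices unless $I(q)=\{u_1,u_2\}$. In
that case use $u_1,u_2$ as coordinates on $M_{\RR}$, so that $\bar q=(-1,-1)$.
Either $\bar q$ is a generator of $\sigma$, or the generators are
$m_1=(-1,a)$ and $m_2=(b,-1)$ with integers $a,b\ge0$. In the latter case
$ab<1$, because both coordinates of $q$ are negative. So $ab=0$, and
$\bar q=(1+b)m_1+(1+a)m_2\in\sigma$. \qed

\begin{corollary}
\item{(a)} Let $h^+$ and $h^-$ be the largest and smallest values of $h$ on
the ray generators of $\Sigma'$. If $l\ge0$ and $l>n(h^+-h^-)-h^+$, then
$h+l\varphi$ is extendable for every height function.
\item{(b)} Suppose that the class $\check H$ of $\check h$ has
$\delta(\check H)<1$. If $h$ is integral and $h-\varphi$ is convex, then $h$
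itself has a good pair after a base change.
\end{corollary}

Proof. For (a), take $b_u=(h^+-h(u))/(l+h^+)$. For (b), apply Theorem
\ref{existence} on the mirror side, with height function $h$, to get a good
pair for some $l\check h$. Then use Theorem \ref{gross}. \qed

\medskip
When $P$ is a segment, the function $c$ can be eliminated from the criterion.
We regard $e\in N$ as a linear function on $M_{\RR}$.

\begin{proposition}
\label{segment}
Suppose $\check h=\check\varphi+k|e|$, with $0\ne e\in N$ and $k$ a positive
integer. Then $h$ is extendable if and only if $e(q)>e(q')$ for all vertices
$q,q'$ of $\Delta^h$ with $e(\bar q)>0>e(\bar q')$.
\end{proposition}

Proof. Here $P=[-ke,ke]$. If $c$ is as in Proposition \ref{criterion} and
$q,q'$ are as stated, then (\ref{face}) forces $J(q)=\{-ke\}$ and
$J(q')=\{ke\}$. Hence
\[
2k\,e(q)>c(-ke)-c(ke)>2k\,e(q').
\]

Conversely, if the inequalities hold, we can translate $\Delta^h$ so that
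$e(q)$ has the same sign as $e(\bar q)$ at each vertex with $e(\bar q)\ne0$.
Take $c=0$, and let $q$ be any point of $\Delta^h$. If $e(q)\ge0$, the
smallest face containing $q$ has a vertex $q_1$ with $e(q_1)\ge0$. Then
$\bar q_1\in\Delta_q$ and $e(\bar q_1)\ge0$. The same holds with the
inequalities reversed. If $e(q)\ne0$, this supplies a point satisfying
(\ref{face}). If $e(q)=0$, the convex set $\Delta_q$ meets both closed
half-spaces, so it contains a point with $e(m)=0$, which satisfies
(\ref{face}). \qed

\medskip
Proof of Theorem \ref{main1}. Part (a) is Theorem \ref{existence}. Let
$\Delta=[-1,1]^n$ with $n\ge3$ and $r=1$, and let $H=\shO(a_1,\ldots,a_n)$ on
$Y=(\PP^1)^n$. Put $a=\max a_i$. Taking $b_u=1-a_i/a$ on both rays of the
$i$th factor gives
\[
\delta(H)\le\sum_i(1-a_i/a).
\]
Let $e(m)=m_1+m_2+m_3$. The hyperplane $e=0$ meets the edges of the cube only
in lattice points, so $\check\varphi+|e|$ is a height function on a crepant
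subdivision. Up to scale, $\Delta^h=\prod[-a_i,a_i]$. Apply Proposition
\ref{segment} to $q=(a_1,a_2,-a_3,a_4,\ldots,a_n)$ and $q'=-q$. It shows that
extendability requires $a_1+a_2>a_3$.

Thus $\shO(1,1,2,\ldots,2)$ is not extendable. It has $\delta\le1$, and hence
$\delta=1$ by (a). This proves (b). For $n=3$, symmetry shows that all three
triangle inequalities are necessary. They are equivalent to
$\sum(1-a_i/a)<1$, so they are also sufficient. \qed

\begin{remark}
\label{robust}
The K3 counterexample survives MPCP resolution and base change. Let $n=3$ and
$a_3>a_1+a_2$, and keep $e$ and $q$ as above. Take a height function
$\check h_0$ on an MPCP fan refining the cut by $e=0$, and put
$\check h=l(\check h_0+k|e|)$. If $h$ is extendable, (\ref{face}) gives
\[
J(q)\subseteq l(\nabla^{\check h_0}-ke),\qquad
J(-q)\subseteq l(\nabla^{\check h_0}+ke).
\]
For $w\in J(q)$ and $w'\in J(-q)$, adding the two inequalities expressing
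minimality gives $\langle q,w-w'\rangle\le0$. But $\langle q,w-w'\rangle/l$
differs from $2k(a_3-a_1-a_2)$ by an amount bounded independently of $k$ and
$l$. So once $k$ is large, $h$ is not extendable for any $l$.
\end{remark}

\section{An obstruction for arbitrary toric degenerations}

Let $X$ be a smooth projective geometrically connected $d$-fold over $K$, with
a nowhere vanishing $d$-form $\omega$. A \emph{Calabi-Yau model} of $X$ is a
normal projective flat model $\X$ over $R$ such that $\X_0$ is reduced,
$(\X,\X_0)$ is log canonical and $K_{\X}+\X_0\sim0$. On such a model,
$K_{\X}+\X_0$ is generated by $t^a\omega\wedge dt/t$ for some $a\in\ZZ$. The
log discrepancy of a divisorial valuation $p$ is one plus the order of this
form along $p$. As $p$ runs over the valuations with $p(t)>0$, the minimum of
these numbers is zero. Hence $a$ is independent of the model, and we normalize
$\omega$ so that $a=0$.

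We call $p$ \emph{essential} if $p(t)>0$ and $\omega\wedge dt/t$ has a simple
pole along $p$. Its residue is then a $d$-form $\omega_p$ on the residue field
$\kappa(p)$. A \emph{boundary valuation} is a divisorial valuation of
$\kappa(p)$ along which $\omega_p$ has a pole. If $p(t)=1$, the \emph{leading
coefficient} of $f\in K(X)^*$ is the class of $t^{-p(f)}f$ in $\kappa(p)$.

\begin{lemma}
\label{model}
A projective flat model $\X$ satisfying (T1) is a Calabi-Yau model. The centre
on $\X$ of an essential valuation is a stratum $Z=\nu(S)$, and the toric
variety $S$ is the normalization of $Z$.
\end{lemma}

Proof. By adjunction, $\nu^*(K_{\X}+\X_0)=K_{\tilde\X_0}+C\sim0$. So the
divisor of $\omega\wedge dt/t$, as a rational section of $K_{\X}+\X_0$, is
supported on $\X_0$ and numerically trivial there. By Zariski's lemma it is a
multiple of $\X_0$, and the multiple is integral as $\X_0$ is reduced. Thus
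$K_{\X}+\X_0\sim0$.

We use inversion of adjunction \cite{Ka} in the following form. If $D$ is an
effective $\QQ$-Cartier $\QQ$-divisor containing no component of $\X_0$, then
$(\X,\X_0+D)$ is log canonical near $\X_0$ if and only if
$(\tilde\X_0,C+\nu^*D)$ is log canonical. Taking $D=0$ proves the first
statement.

Let $Z\subseteq\X_0$ be a subvariety which is not a stratum. Remove from $\X$
the strata contained in $Z$, and choose an effective Cartier divisor $D$
containing $Z$ but none of the other strata. The log canonical centres of a
toric pair are its strata, so $(\tilde\X_0,C+\epsilon\nu^*D)$ is log canonical
for small $\epsilon>0$. The same then holds for $(\X,\X_0+\epsilon D)$ near
$\X_0$. Hence $Z$ is not the centre of an essential valuation.

Finally, the map from $S$ onto the normalization of $\nu(S)$ is finite and
unramified, hence \'etale. Its degree divides $\chi(\shO_S)=1$. \qed

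\medskip
The obstruction comes from a particular affine surface. Put
\[
G=V^2+UVW+U^3+W^5,\qquad A_0=\CC[U,V,W]/(G),\qquad
A=A_0[\xi_1^{\pm1},\ldots,\xi_{d-2}^{\pm1}],
\]
and
\[
\omega_0=\Res\frac{dU\wedge dV\wedge dW}{G},\qquad
\omega_A=\omega_0\wedge d\log\xi_1\wedge\cdots\wedge d\log\xi_{d-2}.
\]

\begin{lemma}
\label{E8}
The ring $A_0$ is normal and $A_0^{\times}=\CC^*$. Let $v$ be a divisorial
valuation of $\Frac A$ along which $\omega_A$ has a pole. Then either $v$ is
trivial on $\Frac A_0$, or $v(g)<0$ for every $g\in A_0\setminus\CC$.
\end{lemma}

Proof. Compactify $\Spec A_0$ to the surface
\[
B=\{V^2+UVW+U^3+TW^5=0\}\subseteq\PP(1,1,2,3),
\]
with coordinates $T,W,U,V$. Its only singularity is the Du Val point of type
$E_8$ at $U=V=W=0$, so it is normal. The curve $D=\{T=0\}$ is irreducible with
one node, $D^2=1$, and the divisor of $\omega_0$ is $-D$.

Take the minimal resolution of $B$, blow up the node, and multiply by
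$(\PP^1)^{d-2}$. The divisor of $\omega_A$ on this variety is minus a reduced
simple normal crossing divisor, so $v$ is monomial along one of its strata.
Hence the restriction of $v$ to $\Frac A_0$ is trivial, or is a multiple of
$\operatorname{ord}_D$, or is monomial at the node of $D$, with weights
$\gamma_1,\gamma_2>0$ on analytic equations $u_1,u_2$ of the two branches.

For $g\in A_0\setminus\CC$, write $\operatorname{div}(g)=\Gamma-bD$, where
$\Gamma$ is effective and does not contain $D$. Then $b>0$, since $g$ is not
constant. This settles the second case and shows that $g$ is not a unit. Also
$\Gamma\cdot D=b$, so a local equation of $\Gamma$ at the node contains a term
$u_1^i$ with $i\le b$. In the third case, therefore,
$v(g)\le b\gamma_1-b(\gamma_1+\gamma_2)<0$. \qed

\begin{proposition}
\label{obstruction}
Let $\X$ be a toric degeneration with generic fibre $X$, let $\shL$ be very
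ample on $\X$, and let $(s_i)_{i\ge1}$ be an $R$-basis of $H^0(\X,\shL)$. Then
there is no essential valuation $p$ with $p(t)=1$ and non-zero section
$s_0\in H^0(X,\shL)$ satisfying all of the following.
\begin{enumerate}
\item $\kappa(p)=\Frac A$, and $\omega_p$ is a constant multiple of
$\omega_A$.
\item For every $l\ge1$ and non-zero $s\in H^0(X,\shL^l)$, the leading
coefficient of $s/s_0^l$ lies in $A$.
\item $\min_{i\ge1}p(s_i/s_0)=0$, and the class $g_i$ of $s_i/s_0$ in
$\kappa(p)$ lies in $A_0$ for each $i\ge1$.
\end{enumerate}
\end{proposition}

Proof. Suppose that $p$ and $s_0$ exist. There is a dlt modification
$\Y\to\X$ of $(\X,\X_0)$ on which $p$ is a divisor $E$. Indeed, take a
$\QQ$-factorial dlt modification (\cite{Ko}, Theorem 1.34), lower its boundary
slightly so that $p$ can be extracted (\cite{BCHM}, Corollary 1.4.3), and take
a dlt modification again. Then $E$ is normal, and $\omega\wedge dt/t$ has a
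simple pole along every component of $\Y_0$. The other components meet $E$ in
divisors, generically with normal crossings. So these divisors give boundary
valuations.

Let $\rho:E\to\X$ be the induced map and $Z=\rho(E)$. By (3), $s_0$ restricts
to a non-zero rational section $\bar s_0$ of $\rho^*\shL$. As the $s_i$
generate $\shL$, every divisorial valuation $v$ of $\kappa(p)$ satisfies
\begin{equation}
\label{order}
v(\bar s_0)=-\min_{i\ge1}v(g_i).
\end{equation}
On $\Y$, the poles of $s_0$ are components of $\Y_0$ other than $E$. So
$\bar s_0$ can have poles only along boundary valuations. For these,
(\ref{order}), (3) and Lemma \ref{E8} give $v(\bar s_0)\ge0$. Thus $\bar s_0$
is regular on $E$.

\emph{First case: $Z$ is a point.} Choose $i\ge1$ such that $s_i$ generates
$\shL$ at $Z$. Then $1/g_i$ is a regular function on $E$, so it is constant.
By (2), every non-zero regular function on the affine open set $\{s_i\ne0\}$
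has leading coefficient in $A$.

By Lemma \ref{model} and (T2), $\X$ is \'etale locally at $Z$ an affine toric
variety at its fixed point. The valuation $p$ extends to this neighbourhood
with the same residue field, and it is a toric valuation since its log
discrepancy is zero. Any regular monomial can be approximated to arbitrarily
high order at $Z$ by a regular function on $\{s_i\ne0\}$, so its leading
coefficient lies in $A$. Each regular monomial divides a power of $t$, so
these leading coefficients are units of $A$. As $p$ is toric, they generate
the field $\kappa(p)$. But by Lemma \ref{E8}, the units of $A$ generate only
$\CC(\xi_1,\ldots,\xi_{d-2})$. This is a contradiction.

\emph{Second case: $\dim Z>0$.} Since $\shL$ is very ample, $\CC(Z)$ is
generated by the ratios of the non-zero $g_i$. So $\CC(Z)\subseteq\Frac A_0$,
and some $g_i$ is not constant. By Lemma \ref{model}, the normalization $S$ of
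$Z$ is toric. Let $E\to\tilde S\to S$ be the Stein factorization. The section
$\bar s_0$ descends to $\tilde S$. We show that it vanishes on the preimage of
the toric boundary of $S$.

Let $\Gamma$ be a component of this preimage. It is a divisor, and its image
in $\X$ is a stratum $Z'\subsetneq Z$. Take a toroidal resolution of
$(\X^{\circ},\X_0\cap\X^{\circ})$ with simple normal crossing boundary
\cite{Ni}. Since $p$ has log discrepancy zero, finitely many further blowups
of strata make it a divisor $E^{\circ}$. This divisor maps properly onto the
part of $\tilde S$ over $\X^{\circ}$, and that part meets $\Gamma$ by (T2). So
some prime divisor $D\subseteq E^{\circ}$ dominates $\Gamma$. The preimage of
$Z'$ under a toroidal modification is a union of closed strata. Here it
contains $D$ but not $E^{\circ}$, so $D$ lies in a second boundary component.
Therefore $v=\operatorname{ord}_D$ is a boundary valuation. It is non-trivial
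on $\CC(Z)$, and hence on $\Frac A_0$. By Lemma \ref{E8} and (\ref{order}),
$v(\bar s_0)>0$, so $\bar s_0$ vanishes on $\Gamma$.

Now let $g$ be a non-constant character of the open torus of $S$, and let $v$
be the valuation of any prime divisor of $\Spec A$. By (\ref{order}),
$v(\bar s_0)\le0$. By what we have just proved, the centre of $v$ on $S$ meets
the open torus, so $v(g)=0$. As $A$ is normal, $g$ is a unit of $A$. But
$g\in\Frac A_0$ and $A^{\times}\cap\Frac A_0=\CC^*$, again a contradiction.
\qed

\section{An example: Weierstrass fibrations}

Let $d\ge3$ and $M=\ZZ^2\oplus\ZZ^{d-1}$. We denote the point
$(\alpha-1,\beta-1,j)\in M$ by the monomial $x^{\alpha}y^{\beta}z^j$, so that
the origin is $xy$. Define $\Delta$ by
\[
\alpha\ge0,\qquad\beta\ge0,\qquad
|j_i|\le6-2\alpha-3\beta\quad(1\le i\le d-1).
\]
This is the join of the segment $[x^3,y^2]$ with the cube
$\{\alpha=\beta=0,\ |j_i|\le6\}$, and the inequalities show that it is
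reflexive. We take $r=1$.

Consider the smooth complete fan in $\RR^2$ with rays
\[
(1,0),\ (0,1),\ (-1,-1),\ (-2,-3),\ (-1,-2),\ (0,-1).
\]
Let $e_i$ be the standard basis of $\ZZ^{d-1}$. The maximal cones of $\Sigma'$
are generated by a maximal cone of this fan together with one of the vectors
$(-2,-3,\pm e_i)$ for each $i$. Then $Y$ is a smooth projective toric bundle
$f:Y\to(\PP^1)^{d-1}$, whose fibre is the minimal resolution of $\PP(1,2,3)$.
It is an MPCP resolution of $\PP_{\Delta}$.

Multiplying (\ref{family}) by $xy$ gives a Weierstrass equation $F=0$, in
which the coefficients of $y^2$ and $x^3$ lie in $K^*$. The hypersurface $X$
is smooth by Bertini's theorem. It misses the three exceptional curves in each
fibre, and the ray $(-2,-3,0)$ cuts out its zero section $O$. Add a linear
function to $h$ so that
\[
h(1,0,0)=h(0,1,0)=0,\qquad h(-2,-3,0)=a_0,\qquad h(-2,-3,\pm e_i)=a_i/2.
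\]
Then $H|_X=a_0O+f^*\shO(a_1,\ldots,a_{d-1})$, and $\Delta^h$ has the box
$\{0\}\times\prod_{i\ge1}[-a_i/2,a_i/2]$ as a face. Increasing $a_1$ or $a_2$
adds a nef class to $H$, so $a_2-6a_1$ takes both signs on the ample cone.

On the mirror side, put
\[
\mu=(1,6,0,\ldots,0),\qquad e=(6,-1,0,\ldots,0)
\]
in $\ZZ^{d-1}$, and view $e$ also as the linear function $6j_1-j_2$ on $M$.
The hyperplane $e=0$ contains $x^3$ and $y^2$ and meets the edges of the cube
in lattice points. So cutting $\check\Sigma$ along it gives a projective
crepant subdivision $\check\Sigma_e$. Let $\check\Sigma'$ be any MPCP
refinement of $\check\Sigma_e$; one is obtained by successive star
subdivisions at all lattice points of $\partial\Delta$. If $d=3$, we also
allow $\check\Sigma'=\check\Sigma_e$.

In either case, the triangles $\tau_{\pm}$ with vertices $x^3,y^2,z^{\pm\mu}$
span cones of $\check\Sigma'$. Indeed, the hyperplane meets the facet
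$j_2=6-2\alpha-3\beta$ in the join of $[x^3,y^2]$ with the slice
$\{j_1=1,\ j_2=6\}$ of the cube. Since $j_2$ is divisible by $6$ at its
lattice points, all of them except $x^3$ and $y^2$ lie in that slice. For
$d=3$ the join is $\tau_+$ itself. In general, every maximal simplex of an
MPCP triangulation of the join contains $x^3$ and $y^2$, and one of them has
$z^{\mu}$ as a vertex. The same argument applies to $\tau_-$. It also shows
that $\tau_{\pm}$ have no lattice points other than their vertices.

The points $x^3$ and $y^2$ form a basis of $\ZZ^2\oplus0$. So by adding a
linear function we normalize each strictly convex $\check h$ on
$\check\Sigma'$ to vanish at them. For $m=x^{\alpha}y^{\beta}z^j$ and
$\eta\in\RR^{d-1}$, put $\lambda_m(\eta)=\check h(m)+j\cdot\eta$. Let
$\Pi_{\pm}(\check h)$ be the set of $\eta$ such that
\[
\lambda_{z^{\pm\mu}}(\eta)=0,\qquad
\lambda_m(\eta)>0\ \hbox{ for all }
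m\in(\Delta\cap M)\setminus\{xy,x^3,y^2,z^{\pm\mu}\}.
\]
This is the relative interior of the face of $\nabla^{\check h}$ dual to
$\tau_{\pm}$. In particular, it is a non-empty convex open subset of a
hyperplane on which $\mu$ is constant. Note that $\mu\cdot e=0$.

\begin{theorem}
\label{example}
Let $\check h=\check h_0+k|e|$ be a height function, where $k>0$ is real and
$\check h_0$ is strictly convex on $\check\Sigma'$, not necessarily integral.
Choose points $\eta^{\pm}\in\Pi_{\pm}(\check h_0)$. If
\begin{equation}
\label{bound}
2k(a_2-6a_1)>\sum_{i=1}^{d-1}a_i\,|\eta_i^+-\eta_i^-|,
\end{equation}
then $(X,H)$ has no polarized toric degeneration.
\end{theorem}

Proof. We first identify the normalized volume form. After adding an integral
linear function to $\check h$ we have $\check h\ge\check\varphi$, and then
(\ref{family}) defines a model in $Y\times\Spec R$ whose central fibre is the
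toric boundary of $Y$. This model satisfies (T1), so it is a Calabi-Yau model.
Its relative dualizing sheaf is generated by
\[
\omega=\Res\frac{dx\wedge dy\wedge d\log z_1\wedge\cdots\wedge
d\log z_{d-1}}{F}.
\]
Changing $\check h$ by a linear function is a translation of the torus over
$K$, which preserves this expression. So it gives the normalized form in our
coordinates too, and it continues to do so after base change.

Suppose that $(\X,\shL)$ is a polarized toric degeneration. Replacing $\shL$
by a power, we may assume that it is very ample and restricts on $X$ to
$b_0O+f^*\shO(2b_1,\ldots,2b_{d-1})$. Here the $b_i$ are positive integers,
and $(b_1,\ldots,b_{d-1})$ is proportional to $(a_1,\ldots,a_{d-1})$. Recall
that $x$ and $y$ have poles of orders $2$ and $3$ along $O$, and that local
Weierstrass coordinates along $z_i^{\pm1}=0$ are $xz_i^{\pm2}$ and
$yz_i^{\pm3}$. Hence $H^0(X,\shL^l)$ has the basis
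\begin{equation}
\label{basis}
x^{\alpha}y^{\beta}z^j,\qquad\alpha\ge0,\quad\beta\in\{0,1\},\quad
2\alpha+3\beta\le lb_0,\quad|j_i|\le lb_i-2\alpha-3\beta.
\end{equation}
Expand a basis $(s_i)$ of $H^0(\X,\shL)$ in these monomials. For each exponent
$j$ which occurs, let $\gamma_j\in\QQ$ be the least order in $t$ of a
coefficient of some $x^{\alpha}y^{\beta}z^j$ in some $s_i$. Define
\[
\psi(\eta)=\min_j(\gamma_j+j\cdot\eta),\qquad\eta\in\RR^{d-1}.
\]
Since $|j_i|\le b_i$, we have
\begin{equation}
\label{lip}
|\psi(\eta)-\psi(\eta')|\le\sum_{i\ge1}b_i|\eta_i-\eta'_i|.
\end{equation}

Call $\eta\in\Pi_{\pm}(\check h)$ \emph{general} if any two exponents
attaining the minimum in $\psi(\eta)$ differ by a multiple of $\mu$. The other
points lie in finitely many proper affine subspaces of the hyperplane. Near a
general point, the restriction of $\psi$ to the hyperplane is affine. Its
derivative in the direction $e$ is $j\cdot e$, for any minimizing $j$.

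\begin{claim}
\label{slope}
At a general rational point $\eta\in\Pi_-(\check h)$, this derivative is
greater than $b_2-6b_1$.
\end{claim}

Proof. Make a further base change so that $\eta$ and the $\gamma_j$ are
integral in terms of the new parameter, which we again call $t$. Put
$\tilde z_i=t^{-\eta_i}z_i$. Then $F\in R[x,y,\tilde z^{\pm1}]$, and its
reduction modulo $t$ is the irreducible polynomial
\[
\bar F=c_1y^2+c_2xy+c_3x^3+c_4\tilde z^{-\mu},\qquad c_1,\ldots,c_4\in\CC^*.
\]
Let $p$ be the valuation of the central fibre of
$\Spec R[x,y,\tilde z^{\pm1}]/(F)$. Then $p(t)=1$, and the formula for
$\omega$ shows that $p$ is essential. This ring is free over $R$ on the
$x^{\alpha}y^{\beta}\tilde z^j$ with $\beta\le1$. So values of $p$ and leading
coefficients can be read off from expansions in that basis.

In $\kappa(p)$, put
\[
W=\tilde z^{\mu},\qquad U=xW^2,\qquad V=yW^3,\qquad\xi_i=\tilde z_{i+1}.
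\]
Then $W^6\bar F=c_1V^2+c_2UVW+c_3U^3+c_4W^5$, which becomes a multiple of $G$
after rescaling $U,V,W$ by constants. Also
$dx\wedge dy\wedge d\log W=W^{-6}dU\wedge dV\wedge dW$. Thus condition (1) of
Proposition \ref{obstruction} holds.

Let $j$ be a minimizing exponent, and put $j'=j-(j_1+b_1)\mu$. As $\eta$ is
general, $j'$ does not depend on the choice of $j$. We have $j_1'=-b_1$,
$j_i'=j_i$ for $i\ge3$, and
\[
j_2'=-j\cdot e-6b_1\le j_2\le b_2.
\]
Suppose that $j\cdot e\le b_2-6b_1$. Then also $j_2'\ge-b_2$, so
\[
s_0=t^{\psi(\eta)}\tilde z^{j'}
\]
is a section of $\shL$ over $X$.

Since $\tilde z_1=W\xi_1^{-6}$, the quotient of a monomial (\ref{basis}) by
$s_0^l$ has as leading coefficient a Laurent monomial in the $\xi_i$ times
\[
U^{\alpha}V^{\beta}W^{j_1+lb_1-2\alpha-3\beta}.
\]
The exponent of $W$ is non-negative, which gives condition (2). Next,
$\min_ip(s_i)=\psi(\eta)=p(s_0)$. Only minimizing exponents $j$ contribute to
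the class of $s_i/s_0$ in $\kappa(p)$, and for these
\[
x^{\alpha}y^{\beta}\tilde z^{j-j'}
=U^{\alpha}V^{\beta}W^{j_1+b_1-2\alpha-3\beta}\in A_0.
\]
So condition (3) holds as well, contradicting Proposition \ref{obstruction}.
\qed

\medskip
Inverting all the $z_i$ preserves the basis (\ref{basis}) and exchanges the
roles of $\Pi_+$ and $\Pi_-$. So at general rational points of
$\Pi_+(\check h)$, the derivative of $\psi$ in the direction $e$ is less than
$-(b_2-6b_1)$.

For $|s|\le k$ we have $k|e(m)|+s\,e(m)\ge0$, with equality at $z^{\pm\mu}$.
Hence $\eta^{\pm}+se\in\Pi_{\pm}(\check h)$. Integrating along nearby general
parallel segments and passing to the limit, we obtain
\begin{align*}
\psi(\eta^-+ke)-\psi(\eta^--ke)&\ge2k(b_2-6b_1),\\
\psi(\eta^+-ke)-\psi(\eta^++ke)&\ge2k(b_2-6b_1).
\end{align*}
Add these, and apply (\ref{lip}) to the pair $\eta^{\pm}+ke$ and to the pair
$\eta^{\pm}-ke$. This gives
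\[
4k(b_2-6b_1)\le2\sum_{i\ge1}b_i|\eta_i^+-\eta_i^-|,
\]
contradicting (\ref{bound}). \qed

\medskip
Proof of Theorem \ref{main2}. Take $\check\Sigma'$ to be MPCP, and let
$\eta^{\pm}$ be the averages of the vertices of the closures of
$\Pi_{\pm}(\check h_0)$. These depend linearly on $\check h_0$. So the pairs
$(h,\check h_0+k|e|)$ satisfying (\ref{bound}) form an open set, stable under
rescaling either entry. It is non-empty, since (\ref{bound}) holds when
$a_2>6a_1$ and $k$ is large. At an integral point, some multiple of $\check h$
is a height function. As passing to a multiple is a base change, Theorem
\ref{example} applies. \qed

\medskip
The inequality $a_2>6a_1$ is sharp, in the following sense.

\begin{corollary}
\label{wall}
Let $d=3$ and $\check h=\check\varphi+k|e|$, with $k$ a positive integer.
\item{(a)} The class $H$ is extendable if and only if $a_2<6a_1$.
\item{(b)} If $a_2>6a_1$ and $k>1+a_2/(a_2-6a_1)$, then $(X,H)$ has no
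polarized toric degeneration.
\end{corollary}

Proof. The vertices $q$ of $\Delta^h$ with $e(\bar q)\ne0$ are the four
vertices of the box, and $e(\bar q)$ has the sign of the coordinate $j_1$ of
$q$. The condition of Proposition \ref{segment} therefore reads
$3a_1-a_2/2>-3a_1+a_2/2$. This proves (a).

For (b), take $\check h_0=\check\varphi+|e|$. After normalization, its value
at a non-zero lattice point of $\Delta$ is $6-2\alpha-3\beta+|6j_1-j_2|$. It
follows that $\eta^{\pm}=(0,\mp1)$ lies in $\Pi_{\pm}(\check h_0)$. Now apply
Theorem \ref{example} with $k-1$ in place of $k$. \qed

\begin{remark}
The same example shows that the factor $m_0$ in \cite{G}, Theorem 3.26 cannot
be dropped. In the setting of Corollary \ref{wall}, suppose that $h$ itself
has a good pair. The lower boundary of $Q_c$ is the graph of a function of
$e(q)$. By the proof of Proposition \ref{segment}, this function bends at some
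value between $\pm(3a_1-a_2/2)$. Both edges $j_2=\pm a_2/2$ of the box cross
that level. So $Q_c$ has two vertices whose $j$-coordinates differ by
$(a_2/6,a_2)$, and integrality of $\tilde h$ forces $6\mid a_2$. Adding
$\varphi$ to $h$ adds $12$ to $a_2$. Hence if $6\nmid a_2$, no function
$h+l\varphi$ with $l$ a non-negative integer has a good pair.
\end{remark}

\end{document}
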